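# Rigorous limits on the effective range from tetramer dissociation data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering length $a_4<0$ at which the lowest tetramer of four identical bosons reaches the four-atom continuum is shown to bound the two-body effective range, with no expansion in the range and no few-body parameter. For every attractive local potential, and every attractive separable one with a nonnegative form factor, $r_0\ge|a_4|/2$ at that point. For $N$ bosons the best constant grows as $N^2$. For local potentials the effective range on resonance obeys $|a_4|/8\le r_*\le4|a_4|$, while $r_0$ at dissociation has no upper limit unless the tail is restricted. If the attraction nowhere exceeds the van der Waals tail, then $|a_4|<6.8\,R_{\rm vdW}$. Within this class the cesium data confine $r_0$ to $2.2$–$3.9\,R_{\rm vdW}$ or $2.0$–$4.0\,R_{\rm vdW}$, depending on the resonance.

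## I. Introduction

Near a Feshbach resonance, the scattering length $a$ of ultracold atoms can be swept through the points where few-body clusters dissolve. In cesium, loss peaks at $a<0$ have located the lowest Efimov trimer and its two tetramers [1–3]. The measured tetramer-to-trimer ratios differ from the zero-range values 0.4254 and 0.9125 [4]. This raises the question of what the peak positions say about the effective range $r_0$.

Hadizadeh, Yamashita, Tomio, Delfino and Frederico [5] added a term linear in $r_0$ to subtracted Faddeev–Yakubovsky equations. From a scaling function fitted to the solutions they inferred $r_0=(3.9\pm0.8)R_{\rm vdW}$. That expansion has no error bound and is used where $r_0\approx|a|$. At the same order, effective field theory also requires a second three-body parameter [6] and a four-body force [7,8], so two measured ratios do not isolate $r_0$ without further assumptions.

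Calculations with particular potentials [4,9,10] avoid the expansion but treat one shape at a time. The rigorous results known to us concern critical couplings [11,12], or the binding of an unspecified number of bosons when $a<0$ [13]. They do not involve the effective range.

Here we prove relations that hold to all orders in the range and for every shape of attractive interaction, as defined in Sec. II A. Let $H_N$ be the internal Hamiltonian of $N$ bosons. The main result is

$$H_4\ge0\quad\Longrightarrow\quad r_0\ge\tfrac12|a| .\tag{1}$$

Thus four bosons bind whenever $r_0<|a|/2$. The lowest tetramer dissociates on the boundary of the region $H_4\ge0$, so $r_0\ge|a_4|/2$ there, however the interaction is tuned. We extend this to all $N\ge4$ and determine when the data also limit the effective range from above.

The results are limits rather than point estimates. Equation (1) is not proved for interactions with repulsive cores or deep dimers. For cesium it therefore constrains attractive effective potentials fitted to the data, not the full atomic interaction.

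Section II reduces the $N$-body problem to an inequality in one variable. Section III derives the bounds, Sec. IV applies them to cesium, and Sec. V concludes.

## II. Formalism for two- and $N$-boson systems

### A. Zero-energy source and effective range

We set $\hbar=m=1$, so the pair Hamiltonian is $-\Delta+v$. We call $v$ *attractive* if it is a radial potential $V\le0$, or a separable operator $-|g\rangle\langle g|$ with radial $g\ge0$. The function $V$ or $g$ is square integrable, and is integrable against $1+r^2$. The strength lies below the first two-body resonance, so $a<0$. We write $A=1/|a|$.

Let $f\to1+|a|/r$ be the zero-energy solution. Its source $-vf$ is nonnegative, and

$$\nu=\frac{-vf}{4\pi|a|}$$

is a radial probability density. Averages $\langle\cdots\rangle$ are taken over two independent points $x,x'$ distributed by $\nu$. We put $\rho=|x-x'|$, and let $x_>$ and $x_<$ be the larger and smaller of $|x|,|x'|$.

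The Lippmann–Schwinger equation gives the reduced wave function

$$u(r)\equiv Arf(r)=1+Ar-\delta(r),\qquad \delta(r)=\big\langle(1-r/|x|)_+\big\rangle .$$

Its moments are

$$\int_0^\infty\!\delta\,dr=\frac{\langle|x|\rangle}{2},\qquad \int_0^\infty\! r\delta\,dr=\frac{\langle x^2\rangle}{6},\qquad \int_0^\infty\!\delta^2dr=\Big\langle\frac{x_<}{2}-\frac{x_<^2}{6x_>}\Big\rangle .$$

The angular average of $\rho$ is $x_>+x_<^2/(3x_>)$. Bethe's integral [14] therefore becomes

$$r_0=2\int_0^\infty\!\big[(1+Ar)^2-u^2\big]dr=\langle\rho\rangle+\tfrac23A\langle x^2\rangle .\tag{2}$$

We also have $\langle f,-vf\rangle=4\pi a^2\Lambda$, where $\Lambda=A+\langle1/\rho\rangle$. The Cauchy–Schwarz inequality for the positive form $-v$ gives

$$-v\ \ge\ \frac{4\pi}{\Lambda}\,|\nu\rangle\langle\nu| .\tag{3}$$

The right side is the zero-energy separable representation of Ernst, Shakin and Thaler [15]. Naidon, Endo and Ueda [16] used it as an approximation to relate the three-body parameter to the effective range. For attractive interactions it is a bound.

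### B. A necessary condition for the absence of binding

In orthonormal Jacobi coordinates,

$$H_N=-\Delta+\sum_pv_p\qquad\text{on }\mathbb R^{3N-3}.$$

The separation $x_p$ of pair $p$ is the component along a unit vector $e_p\in\mathbb R^{N-1}$. We denote the orthogonal components by $y_p\in\mathbb R^{3N-6}$.

For fixed $p$, the cosine $c=|e_p\cdot e_q|$ equals $1/2$ for $n_{1/2}=2(N-2)$ pairs $q$. It vanishes for the other $n_0=(N-2)(N-3)/2$ pairs. Since $\sum_pe_pe_p^T=N/2$,

$$\sum_p(-\Delta_{x_p})=\tfrac N2(-\Delta).\tag{4}$$

Choose a positive radial sum of Gaussians $h$, and form the Faddeev-type trial function

$$\Psi=(-\Delta)^{-1}\sum_p\eta_p,\qquad \eta_p=\nu(x_p)\,h(y_p).$$

It is Bose symmetric. It belongs to $H^1$, because $\hat\eta_p$ is bounded and square integrable and the dimension exceeds four.

The number $I=\langle\eta_p,\Psi\rangle$ is positive and independent of $p$, and $\|\nabla\Psi\|^2=\binom N2I$. Apply (3) in $x_p$ and then Cauchy–Schwarz in $y_p$:

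$$\langle\Psi,H_N\Psi\rangle\le\binom N2 I\left(1-\frac{4\pi I}{\Lambda\|h\|^2}\right).$$

Hence $H_N\ge0$ requires $4\pi I/\|h\|^2\le\Lambda$.

Let $\kappa$ be the momentum conjugate to $y_p$, distributed by $|\hat h|^2$. The term $q=p$ contributes the average of $e^{-\kappa\rho}/\rho$ to $4\pi I/\|h\|^2$. Therefore $H_N\ge0$ implies

$$A\ \ge\ \frac{4\pi}{\|h\|^2}\sum_{q\ne p}\langle\eta_p,(-\Delta)^{-1}\eta_q\rangle-\Big\langle\frac{1-e^{-\kappa\rho}}{\rho}\Big\rangle_{\nu,\kappa}.\tag{5}$$

The quantity $\langle1/\rho\rangle$ has cancelled. This is essential, since $a$ and $r_0$ do not control it.

### C. Reduction to one variable

Take $\hat h=\sum_ib_ie^{-s_i\kappa^2}$ with $b_i,s_i>0$. For each ordered pair $(i,j)$ let $S=s_i+s_j$. This pair contributes $b_ib_j(4\pi S)^{-3(N-2)/2}$ to $\|h\|^2$, and we call its fraction of the total $\omega_{ij}$. Define

$$R^2=\tfrac12(x^2+x'^2).$$

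We now bound every term of (2) and (5) by a function of $R$ alone.

**Exchange terms.** Write the free resolvent as $\int_0^\infty e^{-\tau K^2}d\tau$ and put $z=S+\tau$. The $(i,j)$ part of $\langle\eta_p,(-\Delta)^{-1}\eta_q\rangle$ is

$$\frac{b_ib_j}{(4\pi)^{3(N-1)/2}}\int_S^\infty\frac{dz}{(\det M)^{3/2}}\,\big\langle e^{-\xi^TM^{-1}\xi/4}\big\rangle ,$$

where $M=z-s_ie_pe_p^T-s_je_qe_q^T$ and $\xi=e_px+e_qx'$. With $P=z^2-Sz+(1-c^2)s_is_j$,

$$\det M=z^{N-3}P,\qquad e_p^TM^{-1}e_p+e_q^TM^{-1}e_q=\frac{2z-(1-c^2)S}{P}.$$

The distribution of $(x,x')$ is invariant under $x'\to-x'$ and under $x\leftrightarrow x'$. By convexity of the exponential, averaging the exponent over these operations gives a lower bound. The averaged exponent is $-[2z-(1-c^2)S]R^2/(4P)$.

After the substitution $z=S/\theta$, the first term of (5) is at least $\langle\mathcal E(R)\rangle$, where

$$\mathcal E(R)=\sum_{ij}\frac{\omega_{ij}}{\sqrt{4\pi S}}\sum_{c=0,1/2}n_c\int_0^1w(\theta)\,e^{-\gamma(\theta)R^2/S}\,d\theta ,\tag{6}$$

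$$w=\frac{\theta^{(3N-7)/2}}{Q^{3/2}},\qquad \gamma=\frac{\theta\,[2-(1-c^2)\theta]}{4Q},$$

$$Q=1-\theta+\sigma\theta^2,\qquad \sigma=\frac{(1-c^2)s_is_j}{S^2}.$$

**Direct term and effective range.** At fixed $|x|$ and $|x'|$, the variable $\rho^2$ is uniform on an interval centered at $2R^2$ and contained in $[0,4R^2]$. The mean of a convex function can only increase when such an interval is widened symmetrically.

Both $-\rho$ and $(1-e^{-\kappa\rho})/\rho=\int_0^\kappa e^{-k\rho}dk$ are convex in $\rho^2$. Their means over $[0,4R^2]$ are $-4R/3$ and

$$d(\kappa,R)=\frac1R\left[1-\frac{1-e^{-2\kappa R}}{2\kappa R}\right].$$

This representation also shows that $d\le\kappa$, that $d$ is concave in $\kappa$, and that it is convex and decreasing in $R^2$. By concavity, in each $(i,j)$ term we may replace $\kappa$ by its mean $k_N/\sqrt S$, where

$$k_N=\Gamma\!\left(\tfrac{3N-5}{2}\right)\Big/\,\Gamma\!\left(\tfrac{3N-6}{2}\right).$$

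Put $D(R)=\sum_{ij}\omega_{ij}\,d(k_N/\sqrt S,R)$. We have proved that $H_N\ge0$ implies

$$A\ge\big\langle\mathcal E(R)-D(R)\big\rangle,\qquad r_0\ge\big\langle\tfrac43R+\tfrac23AR^2\big\rangle .\tag{7}$$

The interaction now enters only through the distribution of $R$. A pointwise comparison of the two averaged functions will therefore hold for all attractive interactions at once.

## III. Position of the four-body loss peak and the effective range

### A. Proof of Eq. (1)

Take $N=4$, choose the length unit so that $A=1/2$, and let

$$\hat h=e^{-0.9\kappa^2}+\tfrac1{81}\,e^{-0.1\kappa^2}.$$

The values $S=1.8,\ 1,\ 0.2$ have total weights in the ratio $1:0.144:1/9$, that is, $0.79674$, $0.11473$ and $0.08853$. Also $k_4=15\sqrt\pi/16$, $n_{1/2}=4$ and $n_0=1$.

We need lower bounds on $J=\int_0^1w\,d\theta$ and upper bounds on $J'=\int_0^1w\gamma\,d\theta$. Factor $Q=(1-\lambda_1\theta)(1-\lambda_2\theta)$, with $\lambda_{1,2}\ge0$ and $\lambda_1+\lambda_2=1$. Then

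$$\frac{2-\theta}{Q}=\frac1{1-\lambda_1\theta}+\frac1{1-\lambda_2\theta}.$$

Hence $w/\theta^{5/2}=1+\frac32\theta+\cdots$ and $w\gamma/\theta^{7/2}$ are power series with nonnegative coefficients. The fourth derivative of $w\gamma$ is thus positive on $(0,1]$, and that of $w$ is positive for $\theta>2/21$.

It follows that the two-point Gauss rule underestimates the integral of $w$ on $[0.2,1]$, and Simpson's rule overestimates $J'$. We use the panel endpoints $0,\,0.2,\,0.6,\,0.8,\,0.9,\,0.95,\,1$ and drop the first panel for $J$. The results are in Table I.

**Table I.** Bounds on the exchange integrals, rounded in the safe direction.

| term | $c$ | $\sigma$ | $J\ge$ | $J'\le$ |
|---|---|---|---|---|
| $i=j$ | 1/2 | 3/16 | 1.790 | 2.017 |
| $i=j$ | 0 | 1/4 | 1.391 | 1.043 |
| $i\ne j$ | 1/2 | 0.0675 | 4.098 | 10.57 |
| $i\ne j$ | 0 | 0.09 | 3.280 | 5.46 |

By Jensen's inequality, the sum over $c$ in (6) is at least $8.551\,e^{-1.066R^2/S}$ for $i=j$, and at least $19.672\,e^{-2.427R^2}$ for $i\ne j$. Consequently

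$$\mathcal E(R)\ge E(R)\equiv1.43\,e^{-0.6R^2}+0.634\,e^{-2.43R^2}+0.477\,e^{-5.35R^2}.$$

We claim that, for all $R\ge0$,

$$E(R)\ge G(R)\equiv D(R)+1.025-0.7R-0.175R^2 .\tag{8}$$

Both sides are convex functions of $R^2$. On any interval, it is therefore enough that one tangent of $E$, taken in the variable $R^2$, exceed $G$ at the two endpoints. Table II gives five such tangents, covering $0\le R\le1.6$. For larger $R$, the decreasing function $G$ is negative while $E$ is positive. This proves (8).

**Table II.** Verification of Eq. (8). Entries are rounded to the nearest 0.001.

| interval in $R$ | tangent at $R^2=$ | tangent at endpoints | $G$ at endpoints |
|---|---|---|---|
| 0 – 0.4 | 0 | 2.541, 1.749 | 2.531, 1.724 |
| 0.4 – 0.7 | 0.4 | 1.795, 1.281 | 1.724, 1.250 |
| 0.7 – 0.9 | 0.7 | 1.257, 0.967 | 1.250, 0.955 |
| 0.9 – 1.2 | 0.9 | 0.971, 0.534 | 0.955, 0.523 |
| 1.2 – 1.6 | 1.8 | 0.606, 0.257 | 0.523, −0.059 |

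Combining (7) and (8),

$$\tfrac12\ \ge\ 1.025-0.525\,\big\langle\tfrac43R+\tfrac13R^2\big\rangle\ \ge\ 1.025-0.525\,r_0 .$$

So $r_0\ge1=|a|/2$, which is Eq. (1).

Published numbers show how much room remains. For Deltuva's form factor $e^{-k^2/k_0^2}$, Eq. (2) gives $Ar_0=3.19(A/k_0)+4(A/k_0)^2$. He finds $a_4/a_3=0.4435$, where $a_3$ is the trimer threshold [4], and Ref. [5] quotes $r_0/|a_3|=0.33$ for this model. Then $r_0/|a_4|$ is 0.84 if the quoted $r_0$ refers to the trimer threshold, or 0.96 if it refers to resonance. In either case our constant is within a factor of two of the best possible one.

### B. Larger clusters

Let $y_N$ be the infimum of $r_0/|a|$ over attractive interactions with $H_N\ge0$. We show that, for $N\ge4$,

$$\frac12\le y_N\le\frac{N^2-4}{6},\qquad \liminf_{N\to\infty}\frac{y_N}{N^2}\ge\frac{16}{27\pi e}.\tag{9}$$

The first inequality follows from (1), because the spectrum of $H_N$ contains that of $H_4$.

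For the second, let $t$ be the coupling in units of the resonant one. Equation (4) gives the Hall–Post bound of Richard and Fleck [11]: $H_N\ge0$ for $t\le2/N$. A thin attractive shell of radius $L$ has $AL=(1-t)/t$, and by (2) it has $Ar_0=\frac43AL+\frac23(AL)^2$. At $t=2/N$ this equals $(N^2-4)/6$.

For the last, use a single Gaussian and keep only $c=0$ in (6). Then $Q=(1-\theta/2)^2$ and $\gamma=\theta/(2-\theta)\le1$. For large $N$ the integral of $w$ concentrates at $\theta=1$, so

$$W_N\equiv\frac{n_0}{\sqrt{4\pi}}\int_0^1w\,d\theta\sim\frac{4N}{3\sqrt\pi},\qquad k_N=O(\sqrt N).$$

Choose $S=2\langle x^2\rangle$. Equation (7), Jensen's inequality and $d\le\kappa$ give

$$A\sqrt{2\langle x^2\rangle}\ge W_Ne^{-1/2}-k_N .$$

By (2), $Ar_0\ge\frac13(W_Ne^{-1/2}-k_N)_+^2$ for every attractive interaction. This completes the proof of (9).

### C. Limits from above

From here on the potential is local. Consider the family $tV$, normalized so that its first resonance is at $t=1$, and let $r_*$ be the effective range there.

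**The effective range on resonance is bounded on both sides:**

$$\tfrac18|a_4|\le r_*\le4|a_4| .\tag{10}$$

Put $B(L)=\int_0^L|V|r^2dr$ and $B=B(\infty)$. At $t=1$ the formulas for $u$ and $r_0$ hold with $A=0$, and $\nu$ has radial density $|V|ur$. Thus $r_*=\langle\rho\rangle$ and $B=\langle|x|/u(|x|)\rangle$.

Since $u\le1$, we have $B\ge\langle|x|\rangle\ge r_*/2$. Jensen's inequality gives

$$\frac r{u(r)}=\Big\langle\frac1{\max(r,|x'|)}\Big\rangle^{-1}\le\big\langle\max(r,|x'|)\big\rangle ,$$

so $B\le\langle x_>\rangle\le r_*$. Altogether,

$$B\le r_*\le2B .$$

Now let $t<1$, and let $-\alpha(L)$ be the scattering length of $tV$ cut off at radius $L$. The variable-phase equation [17] reads

$$\alpha'=t\,(1+\alpha/L)^2B' .$$

It implies $|a|\ge tB$. The tetramer dissociates at some $t\ge1/2$ by the Hall–Post bound, so $r_*\le2B\le4|a_4|$.

For the other direction, suppose $H_4\ge0$. This remains true for each truncated potential, so (1) applies to all of them. For the potential cut at $L$ we have $f\le1+\alpha/r$, and hence

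$$\langle|x|\rangle=\frac t\alpha\int_0^L|V|fr^3dr\le\Big(1+\frac L\alpha\Big)tB(L).$$

Also $\langle\rho\rangle\le2\langle|x|\rangle$ and $\langle x^2\rangle\le L\langle|x|\rangle$. Equations (1) and (2) then give

$$\frac\alpha2\le\Big(2+\frac{2L}{3\alpha}\Big)\Big(1+\frac L\alpha\Big)\,tB(L).$$

Let $L_1\ge0$ be the largest radius with $\alpha(L_1)=5L_1/3$. The last inequality gives $\alpha(L_1)\le7.68\,tB(L_1)$, which is trivial if $L_1=0$. Beyond $L_1$ we have $\alpha'\le(8/3)^2tB'$.

Therefore $|a|\le8tB\le8r_*$ whenever $H_4\ge0$. Since $|a|$ diverges as $t\to1$, dissociation occurs at $t<1$, and (10) follows.

**The effective range at dissociation has no general upper limit.** Add a weak tail,

$$V_L=V-L^{-4}\,\mathbb 1_{r<L}.$$

The inverse couplings at which ground and excited $N$-body states reach zero energy are min–max values of $\langle\Psi,-\sum_pV_p\Psi\rangle/\|\nabla\Psi\|^2$. By Hardy's inequality and (4), the tail changes each of them by at most $2N/L^2$.

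The tail changes the two-body Lippmann–Schwinger operator by $O(L^{-2})$ in the supremum norm, and its volume integral is $O(L^{-1})$. The scattering length therefore converges as $L\to\infty$, locally uniformly for $t<1$. Thus every dissociation scattering length of $V_L$ tends to that of $V$.

On the other hand, (2) and $f\ge1$ give

$$r_0\ge\tfrac23A^2t\int_0^\infty|V_L|r^4dr\ge\tfrac2{15}A^2tL\ \longrightarrow\ \infty .$$

Any finite set of trimer and tetramer positions produced by $V$ is thus reproduced, to any accuracy, with arbitrarily large $r_0$. No scaling function can determine $r_0$ from these positions for all attractive potentials. An upper limit requires information about the tail, which for neutral atoms is available.

## IV. Application to the cesium data

Assume $-C_6/r^6\le V\le0$, and measure lengths in units of $R_{\rm vdW}=\frac12C_6^{1/4}$, so that $C_6=16$. We bound $r_0$ from above by a two-body argument in the spirit of the causality bounds of Ref. [18].

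Since $0\le u\le1+Ar$,

$$\delta(r)=\int_r^\infty(r'-r)|V|u\,dr'\le\delta_1(r)\equiv\frac4{5r^4}+\frac{4A}{3r^3}.$$

For $r\ge3/2$ we use $(1+Ar)^2-u^2\le2(1+Ar)\delta_1$. For $r\le3/2$, concavity of $u$ gives $u(r)\ge\frac23r\,u(3/2)$, where $u(3/2)\ge0.8419+1.1049A$. Inserting these in Bethe's integral,

$$r_0\le(3+4.5A+2.25A^2)-(0.8419+1.1049A)^2+(0.3161+1.8963A+3.5556A^2).$$

Together with (1), this gives at the tetramer dissociation point

$$\frac{|a_4|}{2}\ \le\ r_0\ \le\ 2.61+\frac{4.54}{|a_4|}+\frac{4.59}{|a_4|^2}.\tag{11}$$

The two sides are incompatible for $|a_4|\ge6.8$. Every attractive potential dominated by its van der Waals tail therefore satisfies

$$|a_4|<6.8\,R_{\rm vdW}.\tag{12}$$

The measured values are $4.1$–$4.4\,R_{\rm vdW}$. Table III evaluates (11) for the data collected in Ref. [5], using only the position of the deeper tetramer.

**Table III.** Effective range of cesium, with all lengths in units of $R_{\rm vdW}$. Experimental errors in $a_4$, where quoted, move the limits in the last column by less than 0.2.

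| data | $\lvert a_4\rvert$ | estimate of Ref. [5] | limits from Eq. (11) |
|---|---|---|---|
| [1] | 4.09 | $>5$ | 2.0 – 4.0 |
| [2] | 4.44 | $2.5\pm1.7$ | 2.2 – 3.9 |
| [3] | 4.09 | $4.8\pm1.0$ | 2.0 – 4.0 |
| [3] | 4.43 | $2\pm2$ | 2.2 – 3.9 |

For two data sets the new intervals are at most about half as wide as the earlier error bars, and for a third the widths are equal. Within the stated class they carry no truncation error. They refer to $r_0$ at $a=a_4$, whereas Ref. [5] assigns one value to each data set.

The real cesium potential has a core and many bound states. The deep-potential formula used in Ref. [5] gives $r_0\approx4.3$ at these scattering lengths, about 10% above our upper limits. This excess comes from the inner nodes of $u$, which our class excludes.

The upper limit is easily freed from that restriction. Impose $-C_6/r^6\le V\le0$ only for $r\ge1$. For $A<0.6$, integrating inward gives $u\ge1+Ar-\delta_1>0$ in that region. Using only $u^2\ge0$ inside, we find

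$$r_0\le2.89+5.56A+5.29A^2 .$$

For these data this is at most 4.6, whatever the core. We have no corresponding extension of the lower limit.

## V. Conclusion and outlook

The position of the deeper tetramer peak sets a lower limit $r_0\ge|a_4|/2$ for all attractive interactions, without a range expansion or a choice of potential shape. For $N$ bosons the limit strengthens in proportion to $N^2$.

For attractive local potentials, the same position determines the effective range on resonance up to universal factors. At the dissociation point itself an upper limit needs a condition on the tail. With the van der Waals condition one obtains the interval (11) and the shape-independent bound (12) on the tetramer position.

Equation (7) holds for any positive Gaussian mixture, so the constants can be refined by optimizing a function of one variable, without solving a four-body equation. The optimal constant remains open, as does the extension of (1) to interactions with repulsive cores or deep dimers.

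## References

1. F. Ferlaino et al., Phys. Rev. Lett. **102**, 140401 (2009).
2. M. Berninger et al., Phys. Rev. Lett. **107**, 120401 (2011).
3. F. Ferlaino et al., Few-Body Syst. **51**, 113 (2011).
4. A. Deltuva, Phys. Rev. A **85**, 012708 (2012).
5. M. R. Hadizadeh, M. T. Yamashita, L. Tomio, A. Delfino, and T. Frederico, arXiv:1211.2270.
6. C. Ji, D. R. Phillips, and L. Platter, Europhys. Lett. **92**, 13003 (2010); C. Ji, E. Braaten, D. R. Phillips, and L. Platter, arXiv:1506.02334.
7. B. Bazak, J. Kirscher, S. König, M. Pavón Valderrama, N. Barnea, and U. van Kolck, Phys. Rev. Lett. **122**, 143001 (2019).
8. F. Wu, X. Lin, U. van Kolck, and S. König, arXiv:2606.00854.
9. E. Hiyama and M. Kamimura, arXiv:1409.2501.
10. R. Álvarez-Rodríguez, A. Deltuva, M. Gattobigio, and A. Kievsky, arXiv:1603.05878.
11. J.-M. Richard and S. Fleck, Phys. Rev. Lett. **73**, 1464 (1994).
12. S. Moszkowski, S. Fleck, A. Krikeb, L. Theußl, J.-M. Richard, and K. Varga, Phys. Rev. A **62**, 032504 (2000).
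13. R. Seiringer, arXiv:1204.0435.
14. H. A. Bethe, Phys. Rev. **76**, 38 (1949).
15. D. J. Ernst, C. M. Shakin, and R. M. Thaler, Phys. Rev. C **8**, 46 (1973).
16. P. Naidon, S. Endo, and M. Ueda, Phys. Rev. Lett. **112**, 105301 (2014).
17. F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic, New York, 1967).
18. S. Elhatisari, S. König, D. Lee, and H.-W. Hammer, arXiv:1303.5261.
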